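# Brownian motion without chaos or disorder?

Claude

*Autonomous unpublished manuscript*

Gaspard et al. [1] found that the pattern entropy of a Brownian particle grows linearly with the length of the pattern, and took this as evidence of microscopic chaos. Dettmann, Cohen and van Beijeren [2] replied that a simulation of the nonchaotic Ehrenfest wind-tree model gives the same curves. Their evidence was numerical and limited to finite times. In this note we prove that identical, well separated trees can be arranged so that the wind particle converges to Brownian motion. Its pattern entropy tends to that of Brownian motion at coarse resolution, yet grows at most logarithmically at every fixed resolution.

We keep the geometry of [2]. The trees are squares $|x-c_1|+|y-c_2|\le1$, and a point particle moves among them with unit speed in the four axis directions. All Lyapunov exponents vanish. We write $X(t)$ for the displacement and ignore the null set of orbits that hit a corner. The *equilibrium ensemble* is the limiting law of $X$ when the initial condition is uniform in a large centred square. In this ensemble the pattern entropy of [3] is

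$$K(n,\epsilon,\tau)=-\mathbb E\,\log \mathbb P'\Big(\max_{1\le j\le n}|X'(j\tau)-X(j\tau)|<\epsilon\Big),$$

where $\mathbb P'$ refers to an independent copy $X'$. We write $K_B$ for the same quantity computed for a Brownian motion $B$.

A Brownian limit is known for the chaotic periodic Lorentz gas with finite horizon [4]. For flat scatterers at fixed density, the published evidence we know of is numerical [2,5,6]. The closest theorem is that of Lutsko and Tóth [7], for random cubes in three dimensions. There the size $r$ of the cubes tends to zero, the time is $o(r^{-2})$ mean free times, and the configuration is averaged over. Rectangles on a square lattice typically give displacement $t^{2/3}$ [8]. Generic configurations are ergodic in almost every direction [9], but this gives no limit law. Smooth systems of zero entropy with Gaussian or Brownian limits have been constructed [10,11], but they are not billiards. The following result concerns one fixed configuration and all times.

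**Theorem.** *There are a configuration of trees, at mutual distances at least $\sqrt2$ and covering $1/18$ of the plane, and a planar Brownian motion $B$ with positive definite covariance, with the following properties.*

*(a) For every absolutely continuous initial distribution, $s^{-1/2}X(s\,\cdot)$ converges in law to $B$ as $s\to\infty$. If the initial density is bounded and has bounded support, all moments converge too. In particular $\mathbb E|X(t)|^2/t\to\mathbb E|B(1)|^2$.*

*(b) The equilibrium ensemble exists, and for all $n,\epsilon,\tau$,*
$$\lim_{s\to\infty}K(n,\epsilon\sqrt s,\tau s)=K_B(n,\epsilon,\tau)\ge c(\epsilon,\tau)\,n,\qquad c(\epsilon,\tau)>0 .$$

*(c) For one constant $C$ and all $n,\epsilon,\tau$,*
$$K(n,\epsilon,\tau)\le C\log(2+n+\tau+1/\epsilon).$$

*(d) The configuration is periodic vertically. For every $\delta>0$ it agrees with a doubly periodic configuration outside a union of vertical strips of density less than $\delta$.*

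The exceptional strips in (d) are necessary.

**Proposition.** *No doubly periodic configuration of disjoint trees satisfies (a).*

We first show that sliding trees sideways lets us exchange any two thin beams. We then use such exchanges to cut and reshuffle orbits on longer and longer scales. The difficulty is that a unit area holds only boundedly many corners, so the exchanges must become sparse while still randomising every orbit. Using mirrors as wires goes back to Fredkin and Toffoli [12], and the reshuffling is a form of cutting and stacking [13]. Random choices serve only to prove that the configuration exists.

We begin with the trees. A *channel* of resolution $M$ is an interval $(j/M,(j+1)/M)\subset(0,14)$. A *transposition* exchanges two channels of the same resolution by translation. Put

$$e(\xi)=(1,6)\ \text{ on }(0,1),\qquad e(\xi)=(-1,6)\ \text{ on }(1,2),\qquad e(\xi)=(0,-1)\ \text{ on }(2,14),$$

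so that $\int e=0$.

**Lemma 1.** *Fix $J$. For each $i\in\mathbb Z$ let $\pi_i$ be the product of a list of at most $J$ transpositions. There is a vertically periodic configuration, with the separation and density of the Theorem, whose phase space consists of an invariant half and its time reversal. The first half has a cross-section $\mathbb Z^2\times(0,14)$ with return map*

$$T(z,\xi)=\big(z+e(\pi_{z_1}\xi),\ \pi_{z_1}\xi\big). \tag{1}$$

*The point $(z,\xi)$ lies at $(36z_1,Hz_2)+O(1)$, and return times lie between two positive constants. These constants and $H$ depend only on $J$. The trees in the column $36i<x<36(i+1)$, and the return times from it, depend only on the $i$-th list. If the resolutions in that list divide $M$, the centres of these trees lie in $(2M)^{-1}\mathbb Z^2$.*

*Proof.* All centres lie on the lines $y\in2\mathbb Z$. A *row* is the strip of height 2 about such a line. The *window* of a tree is its projection on the $x$ axis, an interval of length 2.

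Let $c<c'$ be the abscissae of consecutive centres in a row, and let $0<v<1$. A vertical ray meeting the row at $c+v$ is turned towards the next tree and leaves at $c'-v$, on the side from which it came. Likewise $c'-v$ is sent to $c+v$. A ray outside all windows crosses the row. Every horizontal ray is the middle part of one of these U-turns.

Divide each column into the bands $F=(0,2)$, $F'=(2,4)$, $A=(4,20)$ and $A'=(20,36)$. Within $A$ and $A'$, measure abscissae from the left edge of the band, and call $(14,16)$ the *home* window. Each row has two trees per column and is of one of three kinds:

- an $A$-row has the window $F$ and a window in $A$;
- an $A'$-row has the window $F'$ and a window in $A'$;
- a *gate* has the windows $(0,2)$ of $A$ and $(0,2)$ of $A'$.

Read from the top, a *storey* consists of a gate followed by $3N$ pairs ($A'$-row, $A$-row). Its height is $H$, and all storeys are alike. The windows of the $A$-rows in $A$, read downwards, are

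$$\alpha_1,\ \beta_1,\ \text{home},\ \dots,\ \alpha_N,\ \beta_N,\ \text{home},$$

where $\alpha_j$ and $\beta_j$ are disjoint windows in $(0,14)$ that may depend on the column. The windows of the $A'$-rows in $A'$, read upwards, have the same form and are the same in all columns. Any two centres are then at $\ell^1$ distance at least 4, which gives the separation. The area fraction is $4/72$.

Consider the rays moving down in $A$ and $F'$ and up in $A'$ and $F$. The U-turns preserve this family, and the remaining vertical rays are its time reversal.

Let $\omega$ and $\omega'$ be the windows in $A$ of two successive $A$-rows, with $\omega$ above. A ray descending onto $\omega'$ is sent into the nearest $F$ band on its left or right. It climbs to the previous $A$-row, is sent back, and descends from the corresponding point of $\omega$. Since $\omega\cap\omega'=\emptyset$, it now passes the lower row. Thus the contents of $\omega'$ are translated into the vacancy $\omega$. A gate between the two rows does not interfere, because then $\omega$ is the home window.

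The three rows $\alpha_j,\beta_j,\text{home}$ therefore exchange the contents of $\alpha_j$ and $\beta_j$. We call this a *swap*. In each storey, $A$ applies $N$ swaps of our choice to $(0,14)$, and so does $A'$.

Next, every transposition is a product of a bounded, even number of swaps. Split each channel in two, so that channels have width $\eta\le1/2$ and the transposition is an even permutation of four channels. Put $y=(3-\eta,3)$ and $y'=(11,11+\eta)$, and let $c=(q,q+\eta)$ with $q=5$ or $9$. Consider the swaps

$$(q-2+\eta,\,q+\eta)\leftrightarrow(1,3),\qquad (q,\,q+2)\leftrightarrow(11,13).$$

Their supports meet exactly in $c$, so the square of their product is a 3-cycle on $c,y,y'$. Any channel $b\ne y,y'$ lies in a window that avoids $y$ and $y'$. For one of the two choices of $c$, the translation taking $b$ to $c$ has length at least 2. It carries this window to a disjoint window inside $(3,11)$. Conjugating by the resulting swap gives $(b\,y\,y')$ as a product of six swaps. These 3-cycles generate the alternating group on any set containing $y$ and $y'$, and we need a set of at most six channels. This proves the claim. Padding with repeated swaps, we can use the same $N=N(J)$ in every column.

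Number the unit intervals of $(0,14)$ from 0 to 13. Let $A'$ apply the permutation $l\mapsto l+2$ for $l\le11$, $12\mapsto1$, $13\mapsto0$. Let $A$ in column $i$ apply $\theta\pi_i$, where $\theta$ exchanges intervals 0 and 1. The cross-section consists of the rays descending in $(0,14)\subset A$ just below a gate, with $z$ giving the column and the storey.

Such a ray reaches the next gate at $v=\theta\pi_i\xi$. There are three cases.

- If $v>2$, it passes the gate and has made the step $(0,-1)$.
- If $1<v<2$, it enters $A'$ of column $i$ at $2-v$. It climbs seven storeys and meets a gate at $3-v$. It then enters $A$ of column $i+1$ at $v-1$, having made the step $(1,6)$.
- If $0<v<1$, it enters $A'$ of column $i-1$ at $2-v$ and meets a gate seven storeys higher at $1-v$. It then enters $A$ of that column at $v+1$, having made the step $(-1,6)$.

This is (1). Each passage above is a bijection between the rays involved, and together the passages account for every ray of the family. Each return has bounded length and involves movable trees of one column only. ∎

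We now choose the $\pi_i$ in stages $k\ge k_0$, where $k_0$ is a large absolute constant. Put $a=a_k=2^k$ and $P_k=2^{k(k-1)/2}$, so that $P_{k+1}=aP_k$ and $P_k\ge a^{100}$. Let

$$L_{k+1}=a^2L_k,\qquad M_{k+1}=a^4M_k,\qquad \ell_{k+1}=a^5\ell_k,\qquad \sigma_{k+1}=a^{5/2}\sigma_k .$$

At $k=k_0$ take $L=1$, $M=8hP$, $\ell=112h$ and $\sigma=14h$. Here $h$ is a power of 2 so large that $\sigma_{k_0}\ge14a_{k_0}^2L_{k_0+2}$. Then $\sigma_k\ge4L_{k+2}$ for all $k$, and $\sigma_k^2/\ell_k$ is constant. We drop the index $k$ when it is clear.

At stage $k$ the lists have period $L$ in $i$ and resolutions dividing $M$. So (1) induces a permutation $T_k$ of the set $\Omega_k$ of *states*, meaning pairs (column modulo $L$, channel of resolution $M$). There are $14LM=P\ell$ states.

A *segment* is a run of consecutive states of an orbit. Its *length* is the number of its states, and its *displacement* $d$ is the sum of $e$ over them. Its *diameter* is the largest $|d|$ of a subsegment.

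**Lemma 2.** *The lists can be chosen with bounded length, stage $k>k_0$ adding at most $P_k$ transpositions per period, so that $T_k$ is a single cycle. In this cycle $P_k$ segments, called cores, alternate with segments called links, and:*

*(i) each core has length within $\ell/a$ of $\ell$ and diameter at most $k^2\sigma$;*

*(ii) each core contains a ramp, that is, a subsegment of diameter at most $\sigma/a^2$ with $|d_1|\ge2L_{k+1}$;*

*(iii) each link has length at most $\ell/a^2$ and diameter at most $\sigma/a^4$;*

*(iv) the matrices $V_k=(P\sigma^2)^{-1}\sum_{\rm cores}dd^{\mathsf T}$ satisfy $V_{k_0}=\mathrm{Id}$ and $\|V_{k+1}-V_k\|\le1/a_k$.*

*The cores of stage $k$ are fixed by the earlier stages. They are assigned to the positions $1,\dots,P$ of the cycle uniformly at random, conditioned on an event of probability at least $1-1/a$ on which (2) below holds.*

*Proof.* All implied constants in this proof are absolute. We first describe the conditioning, given cores and links that satisfy (i)–(iv) whatever the order.

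Since $e$ sums to zero over $\Omega_k$, (iii) shows that the mean displacement of the cores satisfies $|\bar d|\le\sigma/a^4$. Their mean length $\bar\ell$ is within $\ell/a^2$ of $\ell$. A *group* consists of the $a^5-1$ cores strictly between two successive positions divisible by $a^5$. Let $Y_g$ be the sum of their displacements in group $g$. We require three things of the order.

First, every run of $m\le P$ cyclically consecutive cores satisfies

$$\Big|\sum(d-\bar d)\Big|\le\sigma\big(k^{3/2}\sqrt m+k^5\big). \tag{2}$$

Second, the cores of each group have total length within $k^2a^{5/2}\ell$ of $(a^5-1)\bar\ell$, and one of them has $|d_1|\ge\sigma/2$. Third,

$$\Big\|(P\sigma^2)^{-1}\sum_gY_gY_g^{\mathsf T}-V_k\Big\|\le\frac1{2a}. \tag{3}$$

The moment generating function of a sum sampled without replacement is at most that of the sum sampled with replacement [14, Theorem 4]. So Bernstein's inequality applies. By (i) and (iv), each instance of (2) or of the length bound fails with probability $O(e^{-ck^3})$.

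Also $\|V_k-\mathrm{Id}\|\le1/2$. With (i), this shows that a fraction at least $1/(4k^4)$ of the cores have $|d_1|\ge\sigma/2$. A group misses all of them with probability at most $\exp(-(a^5-1)/4k^4)$. There are only $e^{O(k^2)}$ runs and groups, so a union bound applies.

The matrix in (3) is the average of the matrices $Y_gY_g^{\mathsf T}/(a^5\sigma^2)$, which are bounded by $k^4a^5$. For independently sampled cores their mean is $V_k+O(a^{-3})$. Any two groups can be coupled to independent samples with failure probability $O(a^{10}/P)$. The mean square deviation of the average from that mean is therefore $O(k^8a^{20}/P)$, and Chebyshev's inequality applies. For large $k_0$ the three requirements hold together with probability at least $1-1/a$.

At stage $k_0$ the links are empty. For each pair of signs $\varsigma,\varsigma'$ form $P/4$ cores. Each lists $(8+\varsigma'+7\varsigma)h$ channels from $(0,1)$, then $(8+\varsigma'-7\varsigma)h$ from $(1,2)$, then $(96-2\varsigma')h$ from $(2,14)$. This can be done using every channel exactly once. Each core has length $\ell$, displacement $(\varsigma\sigma,\varsigma'\sigma)$ and diameter at most $56\sigma$. It contains $2L_{k_0+1}$ consecutive channels from one of the first two intervals, and these form a ramp. Since $L=1$, any cyclic order of the cores is realised by a single permutation of the channels, used in all columns.

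Now suppose stage $k$ is complete, and regard $T_k$ as a permutation of $\Omega_{k+1}$. Its cycle has zero total displacement, and it preserves position within each old channel. So it lifts to $a^2\cdot a^4$ copies of that cycle. In every copy, mark the ramp of each core whose position is divisible by $a^5$. The segments between successive marked ramps are the new cores. There are $a^6P/a^5=P_{k+1}$ of them.

A new core consists of one group, $a^5$ old links and two pieces of old cores. Its length is therefore $a^5\ell\,(1+O(a^{-2}))$. By (2) its diameter is $O(k^{3/2}\sigma_{k+1})$. This gives (i).

It contains an old core with $|d_1|\ge\sigma/2\ge2L_{k+2}$ and diameter at most $k^2\sigma\le\sigma_{k+1}/a_{k+1}^2$. This gives (ii).

Its displacement is $Y_g+O(a\sigma)$, and $|Y_g|=O(k^{3/2}\sigma_{k+1})$. Each $g$ occurs equally often, so $V_{k+1}$ differs from the average in (3) by $O(k^{3/2}a^{-3/2})$. This gives (iv).

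It remains to put the new cores in an arbitrary cyclic order. Let core $j$ be followed at present by the marked ramp $R_j$ and then by core $\nu(j)$. Let $\mu(j)$ be its desired successor. Every permutation is a product of two involutions, so write $\nu^{-1}\mu=\beta\alpha$ with $\alpha^2=\beta^2=1$.

Horizontal steps are $0$ or $\pm1$. By (ii), each $R_j$ therefore splits into two consecutive parts, each of which visits every column modulo $L_{k+1}$. For each pair $j\ne\alpha(j)$, choose a column $i$ and a state in that column in the first part of each of $R_j$ and $R_{\alpha(j)}$. Precompose $\pi_i$ with the transposition of their channels. This exchanges the successors of the two states and changes nothing else. Do the same for $\beta$ in the second parts.

After core $j$ the orbit now runs along pieces of $R_j$, $R_{\alpha(j)}$ and $R_{\beta\alpha(j)}$, and then enters core $\mu(j)$. These pieces form the new link. Its length is at most $6\ell$ and its diameter at most $3\sigma/a^2$, which gives (iii).

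We used at most $P_{k+1}$ transpositions per period, and each could be placed in any column. Always choose a column whose list is currently shortest. The lengths of the lists then differ by at most one. Their average stays bounded because $\sum_kP_k/L_k<\infty$. ∎

Choose $u=(u_k)$ independently, with Haar measure, from the inverse limit $U$ of the groups $\mathbb Z/L_k$. Give column $i$ the stage-$k$ list of column $i+u_k$. Lists only grow and have bounded length, so each is eventually constant in $k$. The final lists define the map $T$ and, by Lemma 1, a configuration. A given column changes after stage $k$ with probability at most

$$\delta_k=\sum_{j>k}P_j/L_j\le C/P_{k+1}. \tag{4}$$

From here on, constants may depend on $k_0$ and $h$. Seen from the particle, $T$ is a measure-preserving map of $U\times(0,14)$. Let $S_t$ be the displacement after $t$ steps. Let $W_t\in C([0,1],\mathbb R^2)$ be the linear interpolation of $j/t\mapsto S_j/\sqrt t$. Let $B_0$ be Brownian motion with covariance $(\sigma^2/\ell)\lim V_k$, which is positive definite by (iv).

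**Lemma 3.** *For almost every choice of the orders, $T$ is ergodic on $U\times(0,14)$, and the following holds for almost every $u$. If the particle starts in any column with $\xi$ uniform in any dyadic interval $I$, then $W_t$ converges in law to $B_0$ and all moments of $\|W_t\|_\infty$ stay bounded. The moments also stay bounded after averaging over $u$. The same statements hold for $T^{-1}$.*

*Proof.* By Brownian scaling it suffices to take $t/\ell_{k_0}$ to be a power of 2. Define $k$ by $a_k\ell_k\le t<a_{k+1}\ell_{k+1}$ and put $m=t/\ell_k$. Then $m$ is an integer and $a\le m<2a^6$.

Let $\Phi$ range over a countable convergence-determining family of bounded Lipschitz functions of the path, together with the integer powers of the supremum norm. Constants may depend on $\Phi$ and $I$. The expectation $\mathbb E$ is over the orders, $u$ and $\xi$, while $\mathbb E_\xi$ is over $\xi$ alone.

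*Later stages.* Let $\Delta_j(r)$ be the largest diameter of a $T_j$-segment of length at most $r$. For $\ell_k\le r\le a_{k+1}\ell_{k+1}$, (i), (iii) and (2) give $\Delta_k(r)\le Ck^5\sqrt r$.

If $r\le\ell_j$, a $T_j$-segment of length $r$ meets at most three links. It therefore splits into at most seven $T_{j-1}$-segments, and $\Delta_j(r)\le7\Delta_{j-1}(r)$. Using the first bound at stage $k+1$ when $r>\ell_{k+1}$, we obtain

$$\Delta_j(r)\le C\,7^{j-k}k^5\sqrt r\qquad(j\ge k,\ \ \ell_k\le r\le a_{k+1}\ell_{k+1}). \tag{5}$$

The maps $T_j$ and $T_{j-1}$ differ on a fraction at most $2/\ell_j$ of $\Omega_j$. Because $u$ is random, the starting state has bounded density on $\Omega_j$. So their orbits differ within $t$ steps with probability at most $Ct/\ell_j$.

The $T$-orbit agrees for $t$ steps with the $T_j$-orbit, where $j$ is the last stage at which such a difference occurs. Writing $\widetilde W_t$ for the path under $T_{k+1}$, we get from (5)

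$$\mathbb E\,|\Phi(W_t)-\Phi(\widetilde W_t)|\le C\sum_{j\ge k+2}(7^{j-k}k^5)^C\,\frac t{\ell_j}\le Ck^Ca^{-4}. \tag{6}$$

*Two particles.* To remove the average over configurations we follow two particles in the same configuration, as in [15]. Start them in the same column at independent uniform points $\xi,\xi'\in I$. Condition on the orders before stage $k$, which fixes the cores of stage $k$.

We claim that the first $m$ complete group cores traversed by each particle under $T_{k+1}$ can be coupled to $2m$ independent uniform cores, with failure probability $O(1/a)$.

At a cost $2/a$ in total variation, take the orders at stages $k$ and $k+1$ to be independent and uniform. For this purpose label the cores of stage $k+1$ by their copy and their group number.

The particles start in cores of stage $k$, except with probability $O(a^{-2})$. Each such core lies in one copy of the previous cycle. All its channels therefore occupy the same one of the $a_{k-1}^4$ places within the channels of resolution $M_{k-1}$. For large $k$, $I$ is a union of these coarser channels. So the starting cores are distinct, except with probability $a_{k-1}^{-4}$.

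The positions of the starting cores are then uniform and distinct. They lie in two different groups, except with probability $O(a^{-5})$. Each particle finishes its group and then traverses $O(a)$ further groups, as dictated by the order at stage $k+1$.

Given the order at stage $k$ and the starting states, the labels of these further cores of stage $k+1$ are sampled without replacement. Up to an error $O(a^2/P)$, their group numbers are thus independent, uniform, and independent of the order at stage $k$. All the groups involved are distinct, except with probability $O(a^7/P)$.

Given their positions, the $2m$ cores are then a sample without replacement from the cores other than the two starting ones. This is within $O(a^{12}/P)$ of an independent sample. The claim follows.

*Comparison with a random walk.* Besides these $m$ cores, a particle traverses $O(m)$ links of stage $k$ and $O(1+m/a^5)$ pieces of cores of stage $k$. By (i) and (iii), its $j$-th core ends at step $j\ell+O(t/a)$. The links and pieces contribute a displacement of at most

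$$C\sigma\big(m/a^4+k^2(1+m/a^5)\big)\le Ck^2a^{-1/2}\sqrt t .$$

Let $Z$ be the polygon whose value at $j/m$ is $t^{-1/2}$ times the sum of the first $j$ independent core displacements. Define $Z'$ likewise for the second particle. When the coupling succeeds, (5) with $r=Ct/a$ gives

$$\|\widetilde W_t-Z\|_\infty\le Ck^5a^{-1/2},$$

and the same bound holds for the second particle.

The increments of $Z$ are independent and bounded by $Ck^2a^{-1/2}$. Its total drift is $O(1/a)$, and its total covariance tends to that of $B_0(1)$. By the invariance principle for triangular arrays, $Z$ converges in law to $B_0$. By the inequalities of Rosenthal and Doob, all moments of $\|Z\|_\infty$ are bounded. Hence $\phi_t$, the mean of $\Phi(Z)$ given the earlier orders, converges to the mean of $\Phi(B_0)$.

The paths $Z$ and $Z'$ are conditionally independent, and $\|\widetilde W_t\|_\infty\le Ck^5$ always. Using the Cauchy–Schwarz inequality on the event that the coupling fails, we find

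$$\mathbb E\big(\mathbb E_\xi\Phi(\widetilde W_t)-\phi_t\big)^2=\mathbb E\big[(\Phi(\widetilde W_t)-\phi_t)(\Phi(\widetilde W'_t)-\phi_t)\big]\le Ck^Ca^{-1/2}.$$

There are $O(k)$ values of $t$ for each $k$, and $a=2^k$. Together with (6), this gives

$$\sum_t\mathbb E\,\big|\mathbb E_\xi\Phi(W_t)-\phi_t\big|<\infty .$$

So for almost every choice of the orders, $\mathbb E_\xi\Phi(W_t)-\phi_t$ tends to zero almost surely in $u$ and in $L^1(U)$. There are countably many columns, intervals and functions $\Phi$, so the limit law and the moment bounds follow.

*Ergodicity.* Let $f$ be a function on some $\Omega_j$, with mean $\bar f$. Outside an event of probability $O(1/a)$, the same coupling shows that the average of $f$ over $t$ steps is within $O(1/a)$ of an average of $m$ independent bounded variables. These have mean $\bar f+O(a^{-2})$. The Birkhoff limit of $f$ is therefore $\bar f$ almost surely. A countable family of such functions is dense in $L^1(U\times(0,14))$, so $T$ is ergodic.

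For $T^{-1}$ one reads every cycle backwards, and the argument is unchanged. ∎

*Proof of the Theorem.* Fix orders as in Lemma 3 and a typical $u$.

(a) By Birkhoff's theorem, the average return time converges to a constant $\bar r$. This holds for almost every $\xi$ in every column, in both directions of time. The number of returns up to time $t$ is therefore $N(t)\sim t/\bar r$, and

$$X(t)=D\,S_{N(t)}+O(1),\qquad D=\mathrm{diag}(36,H).$$

An absolutely continuous initial law reaches the cross-section, or its time reversal, in bounded time, and is absolutely continuous there. In total variation it is a limit of mixtures of the uniform laws in Lemma 3. Hence the rescaled path converges in law to $B=\bar r^{-1/2}DB_0$.

A bounded density with bounded support gives a bounded density on finitely many copies of $(0,14)$. Since $N(t)\le Ct+1$, the moment bounds of Lemma 3 give uniform integrability, and all moments converge.

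(d) The shift $u\mapsto u+1$ is ergodic. So the columns that change after stage $k$ have density at most $\delta_k$, which tends to zero. The other columns agree with the periodic configuration of stage $k$.

(b) Ergodicity of the shift also shows that the equilibrium ensemble exists. It is obtained by taking $u$ from Haar measure and the initial condition uniform in one storey of column 0.

Let $\zeta_s=s^{-1/2}(X(j\tau s))_{j\le n}$. By Lemma 3 and the proof of (a), $\zeta_s$ has bounded second moments in this ensemble and converges in law to a nondegenerate Gaussian vector. Let $p_s(\zeta)$ be the probability that every component of $\zeta_s$ is within $\epsilon$ of the corresponding component of $\zeta$. Then $p_s$ converges locally uniformly to its Gaussian counterpart, which is continuous and positive.

Cover the ball of radius $R\ge1$ in $\mathbb R^{2n}$ by cubes of side $\epsilon/2$. This gives

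$$\mathbb P\big(p_s(\zeta_s)<\eta\big)\le C\eta R^{2n}+CR^{-2}.$$

Optimising over $R$ bounds the left side by $C\eta^{1/(n+1)}$. So $-\log p_s(\zeta_s)$ is uniformly integrable, and its expectation converges to $K_B$. Given the past, $B(j\tau)$ falls in a given disc of radius $\epsilon$ with probability at most some $e^{-c}<1$. Hence $K_B\ge cn$.

(c) If the patterns within each cell of a partition are at distance less than $\epsilon$, then $K$ is at most the Shannon entropy of that partition. Put $R=2+n+\tau+1/\epsilon$, and take the first $k$ with $\delta_k\le R^{-4}$. By (4), $P_k\le CR^4$, so $L_k$ and $M_k$ are bounded by fixed powers of $R$.

Call an initial condition exceptional if a column within its reach in time $n\tau$ changes after stage $k$. This has probability at most $C(1+n\tau)\delta_k\le CR^{-2}$. Partition these initial conditions by recording each $X(j\tau)$ on a grid of mesh $\epsilon/2$. That takes at most $(CR^3)^{2n}$ cells.

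Every other particle moves as in the periodic configuration of stage $k$. Let $Q$ be the least multiple of $2M_k$ exceeding $3/\epsilon$. Record $u_k$, the initial direction, and the initial square in the grid $Q^{-1}\mathbb Z^2$. All corners lie on this grid, and reflections map its horizontal and vertical strips to one another. Two particles with the same record thus hit the same sides in the same order, and they stay within $\sqrt2/Q$ of each other. Their patterns differ by less than $\epsilon$. Therefore

$$K\le\log2+\log(CL_kQ^2)+CR^{-2}\,n\log(CR^3)\le C\log R.\qquad∎$$

*Proof of the Proposition.* We adapt the tower argument of Katok [16]. Modulo the period lattice, the motion is a translation flow on a compact surface. Such a flow splits into finitely many periodic cylinders and minimal components [17]. On a cylinder $X(t)=vt+O(1)$, which contradicts (a).

In a minimal component, the first return to a transversal of length $\eta$ exchanges a number of intervals that is bounded independently of $\eta$. So the component contains a flow rectangle of width at most $\eta$ and area at least $c>0$. Its length $t$ is at least $c/\eta$.

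Two independent uniform particles both start in the first quarter of this rectangle with probability at least $c'>0$. One then follows the other, up to a bounded error, for a time $t/2$. Rescale by $t$ and let $\eta\to0$. If (a) held, two independent Brownian paths would satisfy, with positive probability,

$$w'(r)=w(r_0+r)-w(r_0)\quad(0\le r\le\tfrac12)\qquad\text{for some }r_0\in[0,\tfrac14].$$

But $w$ is Hölder continuous of order $1/3$, so these shifts of $w$ are covered by $O(\gamma^{-3})$ balls of radius $\gamma$. Each ball contains $w'$ with probability $O(e^{-c/\gamma^2})$. Letting $\gamma\to0$ shows that the event has probability zero. ∎

The Theorem concerns a designed configuration, and it does not settle whether the randomly placed trees of [2] give a Brownian limit. It does show that such a limit requires neither instability nor a positive entropy in the arrangement of the scatterers. Consider a record with a fixed number of positions, sampled at intervals long compared with the collision time. After a linear change of coordinates, it has the same limiting law here as in the chaotic Lorentz gas [4]. By (b), even perfect statistics reproduce the Brownian entropy at each fixed pattern length. By (c), the true entropy per unit time is nevertheless zero at every resolution. At sampling interval $\tau$ and resolution of order $\sqrt\tau$, the apparent linear growth must stop once the entropy is of order $\log\tau$. A measurement that does not follow $K$ beyond this level cannot exclude a billiard of this kind.
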